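# Polynomial-time alignment of many sparse random graphs below Otter's threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several graphs are drawn from one hidden Erdős–Rényi graph of constant mean degree $\lambda$. Each keeps every edge with probability $s$ and is then relabeled at random. For two graphs, the known polynomial-time alignment algorithms require $s>\sqrt\alpha\approx0.582$, where $\alpha\approx0.338$ is Otter's constant, and this condition is believed to be necessary. It has been open whether further graphs relax it.

We prove that they do. For every $\alpha<s\le\sqrt\alpha$ and every large $\lambda$, a number of graphs polylogarithmic in $\lambda$, and independent of the number of vertices, suffices to align any two of them in polynomial time. The overlap is close to one and the error fraction vanishes. Our main tool is the likelihood ratio diagonalization for asymmetric Galton–Watson trees, applied to a copy and its unobserved parent. We also prove two limits for tests on neighborhood trees. For $s\le\alpha$ no number of trees suffices, and for $s\le\sqrt\alpha$ the number must grow with $\lambda$.

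## 1. Introduction

Let $G_0$ be an Erdős–Rényi graph with large constant mean degree $\lambda$. A *copy* of $G_0$ keeps each edge with probability $s$ and forgets the vertex labels. Depending on what is observed, one can ask three questions.

- Can two copies be aligned efficiently? This is **two-graph alignment**. The answer is yes for $s>\sqrt\alpha$ [10, 15], and there is evidence of hardness below this value [6, 13].
- Can one copy be aligned efficiently with $G_0$? This is **random subgraph isomorphism**. Maier and Massoulié [14] proved that it can for $s>\alpha$.
- Can $m$ copies be aligned efficiently when $G_0$ is hidden? This is **multi-graph alignment**.

The union of many aligned copies is nearly $G_0$, so one may hope that the third problem is tractable for all $s>\alpha$. The argument is circular, however. Forming the union requires an alignment, and for $s\le\sqrt\alpha$ no pair of copies is known to provide a starting point. We show that the hope is nevertheless correct. Put
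$$\kappa(s)=\frac{\log(1/s)}{\log(s/\alpha)}.$$

**Theorem 1.1 (main results, informal).**

(i) *Let $\alpha<s\le\sqrt\alpha$ and $\kappa>\kappa(s)$. If $\lambda$ is large and $m\ge(\log\lambda)^\kappa$, a polynomial-time algorithm aligns any two of the $m$ graphs, with overlap close to one and vanishing error (Corollary 5.1).*

(ii) *Tree correlation testing is impossible for every $m$ and $\lambda$ if $s\le\alpha$. It is also impossible if $s\le\sqrt\alpha$, $m$ is fixed and $\lambda$ is large. In both cases the obstruction covers the rare events on which our algorithm relies (Theorem 4.6).*

For example, $\kappa(1/2)\approx1.77$. When half of the edges are deleted, $(\log\lambda)^2$ graphs are therefore enough.

### 1.1. Related work

**Two graphs.** The subsampling model is due to Pedarsani and Grossglauser [18]. Ganassali, Lelarge and Massoulié [9] reduced sparse alignment to a test on two trees. Ganassali, Massoulié and Semerjian [10] diagonalized the likelihood ratio of that test and found the threshold $\sqrt\alpha$. Mao, Wu, Xu and Yu [15] reached the same threshold by counting trees. The recent near-quadratic algorithm of Cheng, Wang and Ying [5], for slowly growing degrees, also assumes $s>\sqrt\alpha$. The threshold has been crossed at polynomially large degree [7] and, for detection, in block models [4]. Neither result applies to Erdős–Rényi graphs of constant degree.

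**Asymmetry.** The closest earlier work is [14]. It diagonalizes the likelihood ratio for two different retention probabilities $s,s'$ and finds the threshold $ss'=\alpha$. We use its case $s'=1$, although the parent is never observed here.

**Several graphs.** Ameen and Hajek [1] showed that additional graphs lower the information-theoretic threshold for exact recovery. Converse bounds for partial recovery appear in [19] and [2]. On the computational side, Even and Ganassali [8] proved a low-degree lower bound for Gaussian graphs. It suggests that additional graphs bring no gain in that model, up to logarithmic factors. To our knowledge, every previous polynomial-time guarantee for our model comes from aligning pairs, and so requires $s>\sqrt\alpha$.

**Seeds.** Barak et al. [3] match a few vertices through rare subgraphs and then extend the matching. Mossel and Xu [16] extend a sparse set of seeds through large neighborhoods. Our algorithm has this two-stage form. Its second stage combines the idea of [16] with the three-branch argument of [9].

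### 1.2. Main contributions

The algorithms of [9, 14] need an infinite tree common to the neighborhoods they compare. With $K\gg\log\lambda$ copies there is no such tree, since $\lambda s^K<1$. Three new ingredients handle this situation.

(a) *A test that does not need the parent.* The diagonalization gives a short description of the parent tree which every copy recognizes. Searching over all descriptions yields a test on $K$ trees with false positive probability at most $e^{-K^9}$ (Proposition 4.4).

(b) *Rare paths.* Keeping an edge in all $K$ copies costs only a factor $s^K$, which is negligible on that scale. We repeat the test along paths of logarithmic length that survive in every copy. This produces a sparse set of correct seeds (Theorem 3.3).

(c) *A converse for several trees.* We bound the likelihood ratio of $m$ trees in $L^{m/(m-1)}$, uniformly in the depth (Theorem 4.6).

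### 1.3. Organization of the paper

Section 2 defines the model. Section 3 presents the algorithm and proves it correct, assuming that a certain finite set of tree tuples exists. Section 4 constructs that set and states the converse. Section 5 combines the results. The longer half of the converse is proved in Appendix A.

### 1.4. Notations

We write $[k]=\{1,\dots,k\}$. The *ball* of radius $r$ around $v$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$.

Let $\mathcal X_d$ be the set of finite unlabeled rooted trees of depth at most $d$. The one-vertex tree is $\bullet$, and $|\beta|$ is the number of vertices of $\beta$. A tree $t\in\mathcal X_{d+1}$ is a finite multiset of elements of $\mathcal X_d$, namely the subtrees at the children of its root. Sums and products over $\tau\in t$ run over this multiset. The Galton–Watson law with $\mathrm{Poi}(\nu)$ offspring, truncated at depth $d$, is $\mathrm{GW}^{(\nu)}_d$.

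Put $\Phi_d(x)=\sum_{\beta\in\mathcal X_d}x^{|\beta|-1}$ and $\Phi=\lim_d\Phi_d$. Then $\Phi_{d+1}(x)=\prod_{\beta\in\mathcal X_d}(1-x^{|\beta|})^{-1}$, which is finite for $0\le x<1$. By Otter's theorem [17], there are $\alpha^{-b+o(b)}$ rooted trees with $b$ vertices, and $\Phi(\alpha)=1/\alpha$.

We use the Mecke formula and the exponential formula for Poisson processes [12].

## 2. Setting and random graph model

### 2.1. Correlated graphs

Fix $\lambda\ge2$, $s\in(0,1)$ and $m\ge2$. Let $G_0\sim\mathrm{ER}(n,\lambda/n)$. Give each edge an independent *mark*: a random subset of $[m]$ containing each index independently with probability $s$. The graph $G_a$ has vertex set $[n]$ and consists of the edges whose mark contains $a$. We observe $G_1,\dots,G_m$ after independent uniform relabelings.

### 2.2. One-sided partial alignment

An estimator for the pair $(G_a,G_b)$ is an injective partial map $\hat\sigma$ between their vertex sets. Its *overlap* $\mathrm{ov}(\hat\sigma)$ is the number of correctly mapped vertices divided by $n$. Its *error fraction* $\mathrm{err}(\hat\sigma)$ is the number of incorrectly mapped vertices divided by $n$. Following [9, 14], the goal is an overlap bounded away from zero and a vanishing error fraction, with high probability as $n\to\infty$.

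By symmetry it suffices to align $G_1$ with $G_2$. Our algorithm commutes with relabeling, so the analysis takes all relabelings to be the identity.

## 3. From rare tree patterns to graph alignment

In this section all parameters other than $n$ are fixed.

### 3.1. Tree neighborhoods

The *marked tree* is a Galton–Watson tree $t_0$ with $\mathrm{Poi}(\lambda)$ offspring and independent edge marks as above. Let $t_a$ be the root component of the edges whose mark contains $a$. Its law up to depth $d$ is $\mu_d=\mathrm{GW}^{(\lambda s)}_d$.

Let $P^{(k)}_d$ be the law of $(t_1,\dots,t_k)$ on $\mathcal X_d^k$, and put
$$Q^{(k)}_d=\mu_d^{\otimes k},\qquad L^{(k)}_d=P^{(k)}_d/Q^{(k)}_d .$$
Under $P^{(k)}_d$, any $j$ coordinates have law $P_d^{(j)}$.

Set $R=\lfloor\log n/(8\log\lambda)\rfloor$. A vertex is *$r$-clean* if its ball of radius $r$ in $G_0$ is a tree. The following facts are standard, but we need (b) in multiplicative form.

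**Lemma 3.1.**

(a) *With high probability, $G_0$ has maximum degree at most $\log n$, and all but $n^{2/3}$ vertices are $2R$-clean.*

(b) *Let $O\subset[n]$ have at most $n^{1/3}$ elements and let $v\notin O$. Let $\tau$ be a marked rooted tree of depth at most $r$ with at most $n^{1/4}$ vertices. The probability that the ball of radius $r$ around $v$ in $G_0-O$ is isomorphic to $\tau$ is at most $1+o(1)$ times the corresponding probability for the marked tree. The $o(1)$ is uniform.*

(c) *The marked balls of radius $R$ around two fixed vertices are within total variation distance $o(1)$ of two independent marked trees truncated at depth $R$.*

*Proof.* (a) The degree bound follows from a binomial tail bound. If $v$ is not $2R$-clean, some path from $v$ with $j\le4R+1$ vertices has an extra edge from its last vertex to an earlier one. This has probability at most $\sum_{j\le4R+1}j\lambda^j/n\le n^{-1/2+o(1)}$. Apply Markov's inequality.

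(b) Let $w$ be the product of the mark probabilities of $\tau$, and let $i$ be the number of its vertices at depth less than $r$. Summing over embeddings bounds the probability by
$$\frac{\lambda^{|\tau|-1}w}{|\mathrm{Aut}\,\tau|}\Big(1-\frac\lambda n\Big)^{i(n-|O|-|\tau|)}.$$
For the marked tree, the probability is this expression with last factor $e^{-\lambda i}$. Since $i(|O|+|\tau|)=o(n)$, the claim follows.

(c) With high probability the two balls are trees. They are also disjoint and have at most $n^{1/4}$ vertices, since each has expected size at most $2n^{1/8}$. Apply (b) to the first ball, and then to the second with $O$ the vertex set of the first. Outside an event of probability $o(1)$, the joint law is thus dominated by $1+o(1)$ times the product law. ∎

### 3.2. Certificates

A wrong tuple of vertices may be partly right: some of its coordinates may be the same vertex. A small probability under $Q_d^{(k)}$ is therefore not enough. Define the *width* of $E\subset\mathcal X_d^k$ by
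$$\omega(E)=\max_{\emptyset\ne B\subsetneq[k]}\ \sup_{z\in\mathcal X_d^{[k]\setminus B}}P_d^{(|B|)}\big(\{t_B:(t_B,z)\in E\}\big).$$

**Definition 3.2.** A *$K$-certificate* is a finite set $E\subset\mathcal X_d^k$, with $2\le k\le K$ and $1\le d\le K$, such that
$$P^{(k)}_d(E)\ge2^{-K^2}\qquad\text{and}\qquad\omega(E)\le e^{-K^7}.$$

A certificate does not depend on $n$, so an algorithm can store it as a table of constant size. We construct certificates in Section 4.

### 3.3. An algorithm that compares paths

Let $E\subset\mathcal X_d^k$ be a $K$-certificate, and set
$$J=\lfloor K^{-3}\log n\rfloor,\qquad h=\lfloor R/2\rfloor .$$
Let $x=(x_{-J},\dots,x_J)$ be a simple path in a graph $G$. For $|i|<J$, its *side ball at $i$* is the ball of radius $d$ around $x_i$ after the two path edges at $x_i$ are removed from $G$.

**Algorithm PathAlign.** The input is $G_1,\dots,G_k$.

1. List all tuples $(x^1,\dots,x^k)$, where $x^a$ is a path of length $2J$ in $G_a$. *Accept* a tuple if, for every $|i|<J$, its $k$ side balls at $i$ are trees and form an element of $E$. For each accepted tuple, record $(x^1_0,x^2_0)$ as a *seed*.
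2. *Propose* $(v,v')$ if there are three seeds $(y_j,y_j')$, $j=1,2,3$, with the following property. There are paths of length $h+J$ from $v$ to the $y_j$ in $G_1$ with distinct first edges, and likewise from $v'$ to the $y'_j$ in $G_2$.
3. Output the proposed pairs that share neither coordinate with another proposed pair.

**Theorem 3.3.** *Let $s\in(\alpha,1)$ and $\varepsilon>0$. There is $\lambda_1(s,\varepsilon)$ such that the following holds for $\lambda\ge\lambda_1$. If a $K$-certificate exists for an integer $K$ with $\log\lambda\le K\le\lambda$, then with high probability PathAlign runs in time $n^{O(K)}$ and its output satisfies*
$$\mathrm{ov}(\hat\sigma)\ge1-\varepsilon,\qquad\mathrm{err}(\hat\sigma)\le n^{-1/3}.$$

Halting at the time bound makes the running time polynomial on every input. We take $\lambda_1\ge e^{300}$. Then $K\ge300$, and $J\le R/10$ for large $n$. The main step is to show that the seeds are correct.

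**Proposition 3.4.** *With high probability, every seed $(y,y')$ in which $y$ or $y'$ is $R$-clean satisfies $y=y'$.*

*Proof.* The proof uses $E$ only through its width, so by symmetry we may assume that the clean vertex is $y$.

Fix a tuple $\mathbf x=(x^1,\dots,x^k)$ of paths in the complete graph on $[n]$, and let $H$ be their union. Let $V^a_i$ be the side ball of $x^a$ at $i$ in $G_a$. Let $W_i$ be the marked side ball of $x^1$ at $i$ in $G_0$. Put
$$B_i=\{a:x_i^a=x_i^1\}.$$
Call a set $Z$ of indices *separated* if:

- $B_i\ne[k]$ for all $i\in Z$;
- the $W_i$, $i\in Z$, are pairwise disjoint trees, and $W_i$ meets $H$ only in $x^1_i$;
- no $W_i$ with $i\in Z$ meets any $V^a_j$ with $j\in Z$ and $a\notin B_j$.

*Step 1: a wrong tuple has a large separated set.* Suppose that $H\subset G_0$, that $x_0^1$ is $R$-clean, and that $x_0^2\ne x_0^1$. We show that a separated set of size at least $J/(8K^2)$ exists.

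A path at distance more than $2d$ from $x^1$ meets no $W_i$, and neither do its side balls. We may ignore such paths. Every other path lies, with its side balls, within distance $3J+3d\le R$ of $x_0^1$. Everything therefore takes place in one tree.

In this tree, let $\pi(u)$ be the index of the vertex of $x^1$ nearest to $u$. Then $W_i\subset\pi^{-1}(i)$, so the $W_i$ are disjoint trees. The set $\pi(x^a)$ is an interval, whose endpoints we call the *gates* of $a$. If $j$ lies strictly between them, then $x^a$ uses both edges of $x^1$ at $x_j^1$, and $x_j^1$ is its only vertex in $\pi^{-1}(j)$.

Two paths in a tree that agree at two indices agree at all indices in between. Hence $\{i:x_i^2=x_i^1\}$ is a possibly empty interval that does not contain $0$. So $2\notin B_i$ for all positive $i$, or for all negative $i$. On that side, call an index with $|i|<J$ a *candidate* if it is at distance more than $d$ from every gate. There are at least $J-1-2k(2d+1)$ candidates.

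Let $i$ be a candidate. Then $W_i$ meets $H$ only in $x_i^1$. Moreover $V_i^a$ misses $W_i$ for every $a\notin B_i$. Indeed, if $\pi(x_i^a)$ is a gate, then $\pi(V_i^a)$ stays within distance $d$ of it. Otherwise $x_i^a=x_j^1$ for some $j\ne i$ strictly between the gates of $a$, and $V_i^a\subset\pi^{-1}(j)$.

For candidates $j\ne i$, draw an arrow $j\to i$ if some $V_j^a$ meets $W_i$. Each $\pi(V_j^a)$ has at most $2d+1$ elements, so out-degrees are at most $3K^2$. Every subgraph then has average degree at most $6K^2$. Hence some independent set contains a fraction $1/(6K^2+1)$ of the candidates. This set is separated and, for large $n$, has the required size.

*Step 2: a separated set is unlikely to pass.* Fix $\mathbf x$ and $Z$. Let $F$ be the event that $Z$ is separated, that all the balls involved have at most $(\log n)^{d+1}$ vertices, and that $(V_i^a)_{a\in[k]}\in E$ for every $i\in Z$. We claim that
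$$\Pr(F\mid H\subset G_0)\le(2\omega(E))^{|Z|}.\tag{3.1}$$

First reveal the balls $V_j^a$ with $j\in Z$ and $a\notin B_j$. The event that a ball equals a given labeled graph depends only on the pairs that meet its vertex set.

Now treat the indices $i\in Z$ in turn. Let $O_i$ consist of the vertices of all balls revealed so far, together with those of $H$ other than $x_i^1$. If $x_i^1\in O_i$ or $|O_i|>n^{1/3}$, then $F$ fails. Otherwise reveal the marked ball of radius $d$ around $x_i^1$ in $G_0-O_i$. The pairs outside $O_i$ still have their original law, so Lemma 3.1(b) applies.

On $F$, this ball equals $W_i$. Since $W_i$ meets $H$ only at its root, every path $x^a$ with $a\in B_i$ uses the same two edges at $x_i^1$. The trees $(V_i^a)_{a\in B_i}$ are therefore the root components of the respective marks in $W_i$. The remaining coordinates at $i$ are already known. By the definition of width, index $i$ passes with conditional probability at most $2\omega(E)$. This proves (3.1).

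*Step 3: union bound.* Build the paths one edge at a time. A step either repeats an edge already used, in at most $2k$ ways, or uses one of at most $n$ new edges, each present with probability $\lambda/n$. Thus
$$\sum_{\mathbf x}\Pr(H\subset G_0)\le\big(n(2k+\lambda)^{2J}\big)^k\le n^{2K}.\tag{3.2}$$
There are at most $4^J\le n$ choices of $Z$. By Steps 1 and 2, the probability that the maximum degree is at most $\log n$ and a wrong seed with $R$-clean $y$ exists is at most
$$n^{2K+1}\big(2e^{-K^7}\big)^{J/(8K^2)}=O\big(n^{2K+1-K^2/9}\big)=o(1).\qquad∎$$

*Proof of Theorem 3.3.*

**Running time.** By (3.2), the first step examines at most $n^{2K+1}$ tuples with high probability. With high probability $G_0$ also has at most $n^2$ paths of length at most $R$. All three steps therefore take time $n^{O(K)}$.

**Errors.** Work on the event of Proposition 3.4. Suppose that $(v,v')$ is proposed and $v$ is $2R$-clean. Since $h+J\le0.6R$, the three vertices $y_j$ are $R$-clean, so $y_j'=y_j$. All six paths then lie within distance $1.8R$ of $v$, hence in a tree.

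In a tree, at most one vertex is joined to $y_1,y_2,y_3$ by paths with distinct first edges. So $v=v'$. The same holds if $v'$ is $2R$-clean. By Lemma 3.1(a), the output has at most $n^{2/3}$ wrong pairs. It also contains every proposed pair $(v,v)$ with $v$ being $2R$-clean.

**Overlap.** In the marked tree, let $X$ count the downward paths of length $2J$ from the root such that every mark contains $[k]$ and all $2J-1$ tuples of side balls lie in $E$. By the Mecke formula, these tuples are independent with law $P_d^{(k)}$. Since $s>1/3$,
$$\mathbb EX=(\lambda s^k)^{2J}P_d^{(k)}(E)^{2J-1}\ge\lambda^{2J}e^{-2K^2J}.$$
The variable $X$ is at most the size of generation $2J$, whose second moment is at most $2\lambda^{4J}$. For large $n$ this gives
$$\Pr(X\ge1)\ge\tfrac12e^{-4K^2J}\ge n^{-1/50}.\tag{3.3}$$

The edges whose marks contain $\{1,2\}$ form a Galton–Watson tree of mean $\lambda s^2\ge\sqrt\lambda$. Consider a child of the root in this tree. By Chebyshev's inequality, with probability at least $3/4$ it has at least $\frac12(\lambda s^2)^{h-1}=\Omega(n^{1/32})$ descendants at depth $h$. The marked subtrees below them are independent. By (3.3), with probability $1-o(1)$ one of them starts a path of the kind counted by $X$.

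Each child therefore leads to such a path with probability at least $1/2$, independently of the others. Let $\mathcal G$ be the event that at least three children do. Then
$$\Pr(\mathcal G)\ge\Pr\big(\mathrm{Poi}(\lambda s^2/2)\ge3\big)\ge1-\varepsilon/2$$
if $\lambda_1$ is large enough.

The event $\mathcal G$ depends only on the first $h+2J+d\le R$ generations. If the ball of radius $R$ around $v$ is a tree satisfying $\mathcal G$, then the midpoints of the three paths give seeds, and $(v,v)$ is proposed. By Lemma 3.1(c), the number of such vertices has mean at least $(1-\varepsilon/2-o(1))n$ and variance $o(n^2)$. Chebyshev's inequality completes the proof. ∎

## 4. Tree correlation testing with many trees

In Sections 4.2 to 4.4 we fix $\alpha<s\le\sqrt\alpha$ and $\kappa>\kappa(s)$, and note that $\kappa(s)\ge1$. We put
$$K=\lfloor(\log\lambda)^\kappa\rfloor .$$
Asymptotic notation now refers to $\lambda\to\infty$.

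### 4.1. The diagonalization and its consequences

For $\nu>0$, set $f^{(\nu)}_{0,\bullet}=1$. Given the functions at depth $d$, define for $t\in\mathcal X_{d+1}$ and formal variables $u=(u_\beta)_{\beta\in\mathcal X_d}$
$$F(t;u)=e^{-\sqrt\nu\,u_\bullet}\prod_{\tau\in t}\Big(1+\nu^{-1/2}\sum_\beta u_\beta f^{(\nu)}_{d,\beta}(\tau)\Big).$$
For $\gamma\in\mathcal X_{d+1}$ with multiplicities $(\gamma_\beta)$, set
$$f^{(\nu)}_{d+1,\gamma}(t)=\Big(\prod_\beta\gamma_\beta!\Big)^{-1/2}\,\partial_u^\gamma F(t;u)\big|_{u=0}.$$

**Theorem 4.1 (Maier and Massoulié [14]; the case $s=s'$ is in [10]).** *The functions $f^{(\nu)}_{d,\beta}$, $\beta\in\mathcal X_d$, are orthonormal in $L^2(\mathrm{GW}_d^{(\nu)})$, and $f^{(\nu)}_{d,\bullet}=1$. Let $t,t'$ be obtained from one $\mathrm{GW}^{(\lambda)}_d$ tree by independent subsampling with probabilities $s,s'\in(0,1]$, where $ss'<1$. Their likelihood ratio against independence is*
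$$\sum_{\beta\in\mathcal X_d}(ss')^{(|\beta|-1)/2}f^{(\lambda s)}_{d,\beta}(t)\,f^{(\lambda s')}_{d,\beta}(t').$$

The series converges in $L^2$, with squared norm $\Phi_d(ss')$. Taking $s'=1$ gives
$$\mathbb E\big[f^{(\lambda s)}_{d,\beta}(t_1)\,\big|\,t_0\big]=s^{(|\beta|-1)/2}f^{(\lambda)}_{d,\beta}(t_0).\tag{4.1}$$
We also need a crude fourth moment bound. Its proof is the usual diagram expansion for Poisson integrals [12].

**Lemma 4.2.** *For $\nu\ge1$ and $|\beta|=b$, one has $\mathbb E\big[(f^{(\nu)}_{d,\beta})^4\big]\le(4b)^{4b}$ under $\mathrm{GW}_d^{(\nu)}$.*

*Proof.* Each function $f$ is bounded by a polynomial in the size of its argument, so all moments exist. The exponential formula gives, coefficient by coefficient,
$$\mathbb E\prod_{i=1}^qF(t;u^i)=\exp\Big(\sum_{A\subset[q],\,|A|\ge2}\nu^{1-|A|/2}\,\mathbb E\prod_{i\in A}\sum_\beta u^i_\beta f_{d,\beta}\Big).$$
Differentiate once for each child of the root in each of $\gamma^1,\dots,\gamma^q$. This bounds $|\mathbb E\prod_if_{d+1,\gamma^i}|$ by a sum over partitions of these children. A block whose subtrees are $\beta^1,\dots,\beta^j$ contributes a factor at most $|\mathbb E\prod_lf_{d,\beta^l}|$.

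By induction on $d$, the quantity $|\mathbb E\prod_if_{d,\gamma^i}|$ is at most the number of partitions of the disjoint union of the vertex sets in which the roots form one block. Four copies of $\beta$ have $4b$ vertices, and hence at most $(4b)^{4b}$ partitions. ∎

### 4.2. A short description of the parent

Let $b$ be the least integer for which the number $D$ of rooted trees with $b$ vertices satisfies
$$Ds^b\ge1024\log\lambda.\tag{4.2}$$
Such a $b$ exists because $s>\alpha$. By Otter's theorem,
$$b=\Theta(\log\log\lambda),\qquad D=(\log\lambda)^{1+\kappa(s)+o(1)}.\tag{4.3}$$

For $\nu\in\{\lambda,\lambda s\}$, let $\mathbf f^{(\nu)}=(f^{(\nu)}_{b-1,\beta})_{|\beta|=b}$. Under $\mathrm{GW}^{(\nu)}_{b-1}$ this vector of $\mathbb R^D$ is centered with identity covariance. By Lemma 4.2, its Euclidean norm satisfies
$$\mathbb E|\mathbf f^{(\nu)}|^4\le D^2(4b)^{4b}=\lambda^{o(1)}.\tag{4.4}$$
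Put $y^{(\nu)}(t)=\nu^{-1/2}\sum_{\tau\in t}\mathbf f^{(\nu)}(\tau)$. We say that $t\in\mathcal X_b$ *fits* $\xi\in\{\pm1\}^D$ if
$$Z_\xi(t):=D^{-1/2}\big\langle\xi,y^{(\lambda s)}(t)\big\rangle\ge4\sqrt{\log\lambda}\qquad\text{and}\qquad|\mathbf f^{(\lambda s)}(\tau)|\le\lambda^{1/3}\ \text{ for all }\tau\in t.$$

**Lemma 4.3.** *For large $\lambda$:*

(a) *for every fixed $\xi$, a tree of law $\mu_b$ fits $\xi$ with probability at most $\lambda^{-3}$;*

(b) *$t_1$ fits the sign vector of $y^{(\lambda)}(t_0)$ with probability at least $1/20$, where we set $\mathrm{sign}(0)=1$.*

*Proof.* Write $\nu=\lambda s$ and $\mathbf f=\mathbf f^{(\nu)}$.

(a) Let $Z'$ be the sum defining $Z_\xi$, restricted to the children with $|\mathbf f(\tau)|\le\lambda^{1/3}$. If $t$ fits $\xi$, then $Z'=Z_\xi$. Since $\mathbf f$ is centered, (4.4) gives
$$|\mathbb EZ'|\le\sqrt\nu\,\mathbb E|\mathbf f|^4/\lambda=\lambda^{-1/2+o(1)}.$$
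Let $u=2\sqrt{\log\lambda}$. Each term of $uZ'$ has absolute value at most $u\lambda^{1/3}/\sqrt\nu\le1$. The exponential formula and the bound $e^x\le1+x+x^2$ on $[-1,1]$ give $\log\mathbb Ee^{uZ'}\le u^2+o(1)$. Hence $\Pr(Z'\ge2u)\le e^{-u^2+o(1)}\le\lambda^{-3}$.

(b) Each coordinate $y_\beta$ of $y^{(\lambda)}(t_0)$ has second moment $1$ and fourth moment $3+\lambda^{-1}\mathbb E[(f_{b-1,\beta}^{(\lambda)})^4]\le4$. Hölder's inequality gives $\mathbb E|y_\beta|\ge1/2$. The average $Y=D^{-1}\sum_\beta|y_\beta|$ thus has $\mathbb EY\ge1/2$ and $\mathbb EY^2\le1$. By the Paley–Zygmund inequality, $\Pr(Y\ge1/4)\ge1/16$.

Let $\xi$ be the sign vector. Each child of the root is kept with probability $s$, so (4.1) yields $\mathbb E[y^{(\nu)}(t_1)\mid t_0]=s^{b/2}y^{(\lambda)}(t_0)$. On the event $\{Y\ge1/4\}$, (4.2) therefore gives
$$\mathbb E[Z_\xi(t_1)\mid t_0]=\sqrt{Ds^b}\;Y\ge8\sqrt{\log\lambda}.$$

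Given $t_0$, the variable $Z_\xi(t_1)$ is a sum of independent terms. Its conditional variance is therefore at most $\mathbb E[\|M\|_{\rm op}\mid t_0]$, where
$$M=\nu^{-1}\sum_{\tau\in t_1}\mathbf f(\tau)\mathbf f(\tau)^{\top}.$$
We have $\mathbb EM=I$ and $\mathbb E\|M-I\|_F^2=\nu^{-1}\mathbb E|\mathbf f|^4=o(1)$. By Chebyshev's inequality, $Z_\xi(t_1)$ is within $4\sqrt{\log\lambda}$ of its conditional mean with probability $1-o(1)$.

Finally, some child has $|\mathbf f(\tau)|>\lambda^{1/3}$ with probability at most $\nu\lambda^{-4/3}\mathbb E|\mathbf f|^4=o(1)$. So $t_1$ fits $\xi$ with probability at least $1/16-o(1)$. ∎

### 4.3. Searching over templates

We now combine many short descriptions. The evidence given by one copy will grow almost as fast as the total length of the description.

**Proposition 4.4.** *For large $\lambda$, there are $1\le d\le K$ and $S\subset\mathcal X_d^K$ with*
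$$P_d^{(K)}(S)\ge1/3\qquad\text{and}\qquad Q_d^{(K)}(S)\le e^{-K^9}.$$

*Proof.* Define the following integers, which do not depend on $\lambda$:
$$c=\lceil40/s\rceil,\qquad q=\Big\lceil\frac{18\kappa}{\kappa-\kappa(s)}\Big\rceil,\qquad w=c^q,\qquad r=cw.$$
A *template of height $0$* is a vector in $\{\pm1\}^D$. A *template of height $\ell+1$* is a list of $r$ templates of height $\ell$. A tree *fits* such a list if $w$ distinct children of its root have subtrees fitting the entries at $w$ distinct positions. There are $2^{Dr^\ell}$ templates of height $\ell$, and fitting one depends on the first $b+\ell$ generations.

*Unrelated trees rarely fit.* Let $p_\ell$ be the largest probability that a $\mathrm{GW}^{(\lambda s)}$ tree fits a fixed template of height $\ell$. The Mecke formula gives $p_{\ell+1}\le(r\lambda p_\ell)^w$. Since $w\ge2$, the numbers $u_\ell=(r\lambda)^2p_\ell$ satisfy $u_{\ell+1}\le u_\ell^w$. By Lemma 4.3(a), $u_0\le\lambda^{-1/2}$. Therefore
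$$p_\ell\le\lambda^{-w^\ell/2}.\tag{4.5}$$

*Copies fit a template of their parent.* View $t_0$ as an ordered Galton–Watson tree. Let $T_0(t_0)$ be the sign vector of Lemma 4.3(b). Let $T_{\ell+1}(t_0)$ list the templates $T_\ell$ of the subtrees at the first $r$ children of the root. If there are fewer than $r$ children, choose it arbitrarily.

Suppose that $t_1$ fits $T_\ell(t_0)$ with probability at least $1/20$. For large $\lambda$, the root has at least $r$ children with probability at least $3/4$. Given this, the number of the first $r$ children that are kept in $t_1$ and fit their own entries is binomial, with mean at least $rs/20\ge2w$. It is below $w$ with probability at most $2/w\le1/4$. By induction,
$$\Pr\big(t_1\text{ fits }T_\ell(t_0)\big)\ge1/2\qquad\text{for all }\ell\ge1.\tag{4.6}$$

*Choice of height.* Let $\ell$ be the largest integer with $Dc^\ell\le K\log\lambda/16$. By (4.3), $c^\ell=(\log\lambda)^{\kappa-\kappa(s)+o(1)}$. Hence $w^\ell=(c^\ell)^q\ge K^9$, and $d:=b+\ell=O(\log\log\lambda)$ is at most $K$.

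Let $S$ be the set of $K$-tuples in which at least $K/4$ trees fit one common template of height $\ell$. Under $P_d^{(K)}$, the fraction of trees that fit $T_\ell(t_0)$ has mean at least $1/2$ by (4.6). It is therefore at least $1/4$ with probability at least $1/3$. Under $Q_d^{(K)}$, a union bound and (4.5) give
$$Q_d^{(K)}(S)\le2^{Dc^\ell w^\ell}\,2^K\lambda^{-Kw^\ell/8}\le2^K\lambda^{-Kw^\ell/16}\le e^{-K^9}.\qquad∎$$

### 4.4. From a test to a certificate

The set $S$ may contain many partly correlated tuples. We exclude these by passing to the smallest number of trees that already has a very large likelihood ratio.

**Theorem 4.5.** *Let $\alpha<s\le\sqrt\alpha$ and $\kappa>\kappa(s)$. For all large $\lambda$, a $K$-certificate exists with $K=\lfloor(\log\lambda)^\kappa\rfloor$.*

*Proof.* Take $d$ and $S$ from Proposition 4.4, and drop $d$ from the notation. For $j\in[K]$, put
$$\theta_j=\exp\Big(K^7\binom j2\Big),\qquad\eta_j=2^{-(K+1)(K-j)-2}.$$
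Call $j$ *rich* if $P^{(j)}(L^{(j)}>\theta_j)\ge\eta_j$. The integer $1$ is not rich, since $L^{(1)}=\theta_1=1$. The integer $K$ is rich, since
$$P^{(K)}(L^{(K)}>\theta_K)\ge P^{(K)}(S)-\theta_KQ^{(K)}(S)\ge\tfrac13-e^{-K^9/2}\ge\tfrac14.$$
Let $k\ge2$ be the least rich integer, and set
$$E_0=\big\{t\in\mathcal X_d^k:\ L^{(k)}(t)>\theta_k,\ \ L^{(|B|)}(t_B)\le\theta_{|B|}\text{ for all }\emptyset\ne B\subsetneq[k]\big\}.$$
By minimality of $k$,
$$P^{(k)}(E_0)\ge\eta_k-2^k\eta_{k-1}\ge\eta_k/2>2^{-K^2}.$$

Let $|B|=j$ with $0<j<k$. Since $\binom k2-\binom j2-\binom{k-j}2=j(k-j)\ge1$, every $(t_B,z)\in E_0$ satisfies
$$P^{(j)}(t_B)\,P^{(k-j)}(z)\le e^{-K^7}P^{(k)}(t_B,z),$$
and $P^{(k-j)}(z)>0$. Summing over $t_B$ and dividing by $P^{(k-j)}(z)$ gives $\omega(E_0)\le e^{-K^7}$. A large enough finite subset of $E_0$ is a certificate. ∎

### 4.5. Limits of tree correlation testing

**Theorem 4.6.** *Let $m\ge2$, and let $\|\cdot\|$ be the norm of $L^{m/(m-1)}(Q_d^{(m)})$.*

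(i) *If $s\le\alpha$, then $\|L_d^{(m)}\|\le1/\alpha$ for all $\lambda$, $m$ and $d$.*

(ii) *If $s\le\sqrt\alpha$, there are $C$ and $\lambda_2$, depending only on $m$ and $s$, such that $\|L_d^{(m)}\|\le C$ for all $\lambda\ge\lambda_2$ and all $d$.*

In either case, with $C=1/\alpha$ in (i), Hölder's inequality shows that every $S\subset\mathcal X_d^m$ satisfies
$$\omega(S)\ge Q_d^{(m)}(S)\ge\big(P_d^{(m)}(S)/C\big)^m.$$
Thus there is no *one-sided test*, that is, no sequence of tests with vanishing type I error and non-vanishing power as $d\to\infty$.

The inequality also covers rare events. It rules out all certificates when $s\le\alpha$. When $s\le\sqrt\alpha$, it forces the number of trees in the certificates of Theorem 3.3 to diverge with $\lambda$. Together with the positive result of [10], part (ii) shows that the large-degree testing threshold is exactly $\sqrt\alpha$ for every fixed $m$.

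*Proof of (i).* Let $W(t_0,\cdot)$ be the density of $t_1$ given $t_0$, with respect to $\mu_d$. The copies are independent given $t_0$, so $L_d^{(m)}(t)=\mathbb E_{t_0}\prod_aW(t_0,t_a)$. Let $p=m/(m-1)$. Interpolation between $L^1$ and $L^2$ gives $\|W(t_0,\cdot)\|_p\le\|W(t_0,\cdot)\|_2^{2/m}$. By Minkowski's inequality and Theorem 4.1,
$$\|L_d^{(m)}\|\le\mathbb E\|W(t_0,\cdot)\|_p^m\le\mathbb E\|W(t_0,\cdot)\|_2^2=\Phi_d(s)\le1/\alpha.\qquad∎$$

Part (ii) is proved in Appendix A. The algorithm does not depend on it.

## 5. Conclusion

For $\kappa>1$ and large $\lambda$, the integer $K=\lfloor(\log\lambda)^\kappa\rfloor$ lies between $\log\lambda$ and $\lambda$. The certificates of Section 4 can therefore be given to the algorithm of Section 3.

**Corollary 5.1 (Theorems 3.3 and 4.5 combined).** *Let $\alpha<s\le\sqrt\alpha$, $\kappa>\kappa(s)$ and $\varepsilon>0$. There is $\lambda_0$ such that the following holds for all fixed $\lambda\ge\lambda_0$ and $m\ge(\log\lambda)^\kappa$. Given $G_1,\dots,G_m$ and indices $a\ne b$, an algorithm running in time $n^{O((\log\lambda)^\kappa)}$ outputs an injective partial map $\hat\sigma$ from $G_a$ to $G_b$ such that, with high probability,*
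$$\mathrm{ov}(\hat\sigma)\ge1-\varepsilon\qquad\text{and}\qquad\mathrm{err}(\hat\sigma)\le n^{-1/3}.$$

Finitely many unaligned copies thus give the same range $s>\alpha$ that [14] obtains from the parent itself.

Any efficient algorithm for $s\le\alpha$ would also improve on [14]. Given $G_0$ and $G_1$, one can sample the other copies with known labels, and an alignment of $G_1$ with $G_2$ then aligns $G_1$ with $G_0$. Reductions of this kind are used in [2, 8].

**Open questions.**

- Theorem 4.6 concerns tests on neighborhood trees. It is not a lower bound against all polynomial-time algorithms. Does a matching low-degree bound hold?
- Is the exponent $\kappa(s)$ optimal? We have shown only that the number of trees must diverge with $\lambda$.
- Our constants are far from practical. Can the exponent of the running time be made independent of $\lambda$?

## Appendix A. Deferred proof of Theorem 4.6(ii)

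We approximate the likelihood ratio at a large fixed depth by a function of finitely many labels. We then show that the error stays small at every later depth.

Fix $m\ge2$ and $s\le\sqrt\alpha$, and put $\nu=\lambda s$. Let $p_j=j/(j-1)$, with $p_1=\infty$. For a function $h$ of $j$ trees, $\|h\|$ is its $L^{p_j}$ norm under the product law. Throughout, $2\le k\le m$ and $p=p_k$. Constants $C$ depend only on $m$ and $s$. Limits are taken as $\lambda\to\infty$ unless stated otherwise. The sequence $(L_d^{(k)})_d$ is a martingale under the product law.

### A.1. One generation as a convolution

Elements of $\mathcal X_{d+1}^k$ are tuples of multisets and can be added. Finite signed measures on this set can therefore be convolved.

Let $\mathsf Q_b$ be the law of $k$ independent Poisson multisets of intensity $b\mu_d$, so that $\mathsf Q_\nu=Q^{(k)}_{d+1}$. For a signed measure $\xi$, let $\|\xi\|_{r,b}$ be the $L^r(\mathsf Q_b)$ norm of $d\xi/d\mathsf Q_b$. The density of a convolution is the conditional expectation of the product of the densities, given the sum. Hence
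$$\|\xi*\xi'\|_{r,b+b'}\le\|\xi\|_{r,b}\,\|\xi'\|_{r,b'}.\tag{A.1}$$

Let $\mathbf e_0$ be the point mass at the empty tuple. Let $\mathbf e_{a,y}$ be the point mass at the tuple whose only element is $y$, placed in coordinate $a$. For $A\subset[k]$ and $h$ on $\mathcal X_d^A$, put
$$\Delta_Ah=\sum_y\mu_d^{\otimes A}(y)\,h(y)\ \mathop{\ast}_{a\in A}(\mathbf e_{a,y_a}-\mathbf e_0).$$
The root of the marked tree has $\mathrm{Poi}(\lambda)$ children. Each draws $y\sim P_d^{(k)}$ and contributes a tuple of law $\ast_a\big(\mathbf e_0+s(\mathbf e_{a,y_a}-\mathbf e_0)\big)$. Expanding this product gives
$$P^{(k)}_{d+1}=\mathsf Q_\nu*\exp_*\Big(\nu\sum_{|A|\ge2}s^{|A|-1}\Delta_AL_d^{(|A|)}\Big),\tag{A.2}$$
where $\exp_*$ is the convolution exponential.

The density of $\mathsf Q_b*\Delta_Ah$ at a tuple with multiplicities $N_a(y)$ is
$$b^{-|A|}\sum_yh(y)\prod_{a\in A}\big(N_a(y_a)-b\mu_d(y_a)\big).$$
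Its $L^1$ norm is at most $2^{|A|}\|h\|_1$, and its $L^2$ norm follows from independence. For $|A|\ge2$, Riesz–Thorin interpolation then gives the second of the bounds
$$\|\mathsf Q_b*\Delta_Ah\|_{2,b}=b^{-|A|/2}\|h\|_2,\qquad\|\mathsf Q_b*\Delta_Ah\|_{p_{|A|},b}\le2^{|A|}b^{-1}\|h\|.\tag{A.3}$$

### A.2. Gaussian approximation

A *frame* at depth $d_0$ is a family of labelings $\mathcal X_{d_0}\to[q]$ indexed by $\lambda$, with $q$ fixed. We require that the joint law of the labels under $P_{d_0}^{(m)}$ converges, and that each label has positive limiting probability. A deeper tree receives the label of its truncation.

Given a frame, let $\bar L^{(k)}$ be the conditional expectation of $L^{(k)}_{d_0}$ given the labels, under the product law. For $d\ge d_0$, let $\bar P$ be the probability measure obtained from (A.2) by replacing each $L_d^{(j)}$ with $\bar L^{(j)}$. Let $\bar L_+$ be its density with respect to $\mathsf Q_\nu$.

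Put $\delta=(1-s)^{m-1}/2$. The children that appear in one given coordinate only have intensity at least $2\delta\nu$. Hence $\bar P=\bar P'*\mathsf Q_{\delta\nu}$, where the probability measure $\bar P'$ itself has $\mathsf Q_{\delta\nu}$ as a convolution factor. Let $\bar L'=d\bar P'/d\mathsf Q_{(1-\delta)\nu}$, with norms taken under $\mathsf Q_{(1-\delta)\nu}$.

Both $\bar L_+$ and $\bar L'$ are functions of the numbers of children with each label. These functions do not depend on $d$.

Let $\sigma_1\ge\dots\ge\sigma_q$ be the limiting eigenvalues of the kernel $\bar L^{(2)}$ on functions of the label. By Theorem 4.1, this kernel is a compression of a positive kernel with eigenvalues $s^{|\beta|-1}$, $\beta\in\mathcal X_{d_0}$. So $\sigma_i$ lies between $0$ and the $i$-th largest of these.

For $0\le r<1$, define
$$g_k(r)=(1-r)^{-1}\big(1+(k-1)r\big)^{-\frac1{2(k-1)}}\Big(1+\frac r{k-1}\Big)^{-\frac{k-1}2}.$$
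A Gaussian integral shows that $g_k(r)$ is the $p$-th moment, under $\mathcal N(0,I_k)$, of the density of $k$ standard Gaussians with pairwise correlation $r$. With $c=k-1+\frac1{k-1}\ge2$, differentiation gives
$$0\le(\log g_k)'(r)=\frac{k^2}{2(k-1)}\cdot\frac{r(1+r)}{(1-r)(1+cr+r^2)}\le\frac{k^2}{4(k-1)}\cdot\frac{2r}{1-r^2}.\tag{A.4}$$

The next lemma is an $L^p$ version of the Gaussian approximation in [10, 14].

**Lemma A.1.** *For every frame:*

(a) *$\|\bar L_+\|^p\to\prod_ig_k(s\sigma_i)$ and $\|\bar L'\|^p\to\prod_ig_k\big(s\sigma_i/(1-\delta)\big)$;*

(b) *$\lim_{H\to\infty}\limsup_\lambda\|\bar L'\mathbf 1_{\bar L'>H}\|=0$;*

(c) *for every $\varepsilon>0$ there is a frame at depth $d_0+1$ such that, for all $k\le m$ and large $\lambda$, $\bar L_+$ is within $\varepsilon$ of a function of its labels.*

*Proof.* Let $N_{a,i}$ count the children with label $i$ in coordinate $a$, under $\bar P$ or $\bar P'$. The standardized counts converge in law to a Gaussian vector. After an orthogonal change of basis in the labels, this vector splits into $q$ independent $k$-vectors. Their pairwise correlations are $s\sigma_i$ under $\bar P$, and $s\sigma_i/(1-\delta)<1$ under $\bar P'$.

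Write $N=N'+B$, where $B$ comes from an independent factor $\mathsf Q_{\delta\nu}$. Let $\varphi_i$ and $\chi_i$ be the Poisson mass functions of $B_{a,i}$ and $N_{a,i}$. The counts have mass function
$$P(x)=\mathbb E\prod_{a,i}\varphi_i(x_{a,i}-N'_{a,i}),$$
and the reference law is $Q(x)=\prod_{a,i}\chi_i(x_{a,i})$.

After rescaling, $\varphi_i$ and $\chi_i$ converge uniformly to Gaussian densities, and $N'$ converges in law. So $P/Q$ converges to the Gaussian likelihood ratio, uniformly on compact sets of standardized counts.

It remains to control the tails. For fixed $a$, the counts $N'_{a,i}$ are independent. Hölder's inequality over $a$ gives
$$\frac{P(x)^p}{Q(x)^{p-1}}\le\prod_{a,i}\Big(\frac{\mathbb E\,\varphi_i(x_{a,i}-N'_{a,i})^k}{\chi_i(x_{a,i})}\Big)^{\frac1{k-1}}=\prod_{a,i}\mathbb E\big[\varphi_i(B_{a,i})^{k-1}\,\big|\,N_{a,i}=x_{a,i}\big]^{\frac1{k-1}}.$$
Exponential tilting gives $\varphi_i(j)=O(\nu^{-1/2})\,e^{-|j-\mathbb EB_{a,i}|/\sqrt\nu}$.

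Fix $(a,i)$ and drop these indices. Given $N=x$, the variable $B$ is binomial with success probability $\rho=\mathbb EB/\mathbb EN$, a constant. Thus
$$\mathbb E\big[e^{u(B-\mathbb EB)}\,\big|\,N=x\big]\le\exp\Big(\rho\big[(x-\mathbb EN)(e^u-1)+\mathbb EN\,(e^u-1-u)\big]\Big).$$
Take $u=\pm(k-1)/\sqrt\nu$, with sign opposite to that of $x-\mathbb EN$. Each factor in the Hölder bound is then $O(\nu^{-1/2})\,e^{-c'|x-\mathbb EN|/\sqrt\nu}$ for some $c'>0$.

The contribution to the $p$-th moment from outside a large cube is therefore uniformly small. This proves (a) and (b). For (c), cut a large cube of $\mathbb R^q$ into small boxes. Label a tree by the box containing its standardized counts, with one extra label for the outside of the cube. The counts have the same law under $P^{(m)}_{d_0+1}$ as under $\bar P$ with $k=m$, so this is a frame. ∎

Since $\Phi(s^2)\le1/\alpha$, Lemma A.1 and (A.4) give the following bounds for every frame:
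$$\lim\|\bar L_+\|\le\Phi(s^2)^{k/4}\le\alpha^{-k/4},\qquad\lim\|\bar L'\|\le C.\tag{A.5}$$

For $d\ge d_0$, put $h_d^{(j)}=L_d^{(j)}-\bar L^{(j)}$ and $\mathcal D=\nu\sum_{|A|\ge2}s^{|A|-1}\Delta_Ah_d^{(|A|)}$. By (A.2), $P_{d+1}^{(k)}=\bar P*\exp_*\mathcal D$. For $i\ge1$, write
$$\bar P*\mathcal D^{*i}=\bar P'*(\mathsf Q_{\delta\nu/i}*\mathcal D)^{*i}.$$
Now apply (A.1), (A.3) and (A.5), together with $p\le p_{|A|}$ and $i^i/i!\le e^i$. For large $\lambda$, uniformly in $d\ge d_0$, we get
$$L_{d+1}^{(k)}=\bar L_++\sum_{i\ge1}R_i,\qquad\|R_i\|\le\Big(C\sum_{j=2}^k\|h_d^{(j)}\|\Big)^i,\tag{A.6}$$
where $R_i$ is the density of $\bar P*\mathcal D^{*i}/i!$.

**Lemma A.2.** *For all $d_0$ and $\varepsilon>0$, some frame at depth $d_0$ satisfies $\|h^{(k)}_{d_0}\|\le\varepsilon$ for all $k\le m$ and large $\lambda$. Moreover $\lim_\lambda\|L_d^{(k)}\|\le\alpha^{-k/4}$ for each $d$, and*
$$\lim_{d\to\infty}\limsup_{\lambda\to\infty}\|L_{d+1}^{(k)}-L_d^{(k)}\|=0.$$

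*Proof.* The first claim is trivial at depth $0$. Given a frame of small accuracy $\varepsilon$ at depth $d_0$, (A.6) yields $\|L^{(k)}_{d_0+1}-\bar L_+\|\le C\varepsilon$. Lemma A.1(c) then gives a frame of accuracy $2(C+1)\varepsilon$ at depth $d_0+1$, because conditional expectation is a contraction. This proves the first claim by induction.

For a frame of accuracy $\varepsilon$, Pythagoras' theorem gives $\Phi_{d_0}(s^2)-\sum_i\sigma_i^2\le\varepsilon^2$. By (A.4), $\log g_k(r)$ is an increasing Lipschitz function of $r^2$ for $r\le s$. Letting $\varepsilon\to0$ in Lemma A.1(a) shows that
$$\|L_{d_0+1}^{(k)}\|^p\longrightarrow\prod_{\beta\in\mathcal X_{d_0}}g_k(s^{|\beta|}).$$
By (A.4), the limiting norms increase with $d_0$ to a value at most $\alpha^{-k/4}$. The martingale property gives $\|\frac12(L_d^{(k)}+L_{d+1}^{(k)})\|\ge\|L_d^{(k)}\|$. The last claim now follows from the uniform convexity of $L^p$. ∎

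### A.3. The linear term

Let $k\ge3$, so that $p<2$. Let $Th$ be the density of $\nu s^{k-1}\bar P*\Delta_{[k]}h$. Define the *tail norm*
$$\tau(h)=\|h\mathbf 1_{|h|>\sqrt\nu}\|.$$
The next lemma shows that $T$ contracts the tail. Its proof follows the pattern of moment inequalities for $U$-statistics [11], with the leading constant kept exact.

**Lemma A.3.** *Fix a frame and $\varepsilon>0$. There is $C_1$ such that the following holds for large $\lambda$, uniformly in $d\ge d_0$. If $\|h_d^{(j)}\|\le1$ for all $j\le k$, then $h=h_d^{(k)}$ satisfies:*

(a) *$\|Th\|\le C\tau(h)+\varepsilon$;*

(b) *$Th=u+v$, where $\|u\|\le\frac45\tau(h)+\varepsilon$ and $\|v\|_2\le C_1$.*

*Proof.* (a) Split $h$ at height $\sqrt\nu$, and use $\bar P=\bar P'*\mathsf Q_{\delta\nu}$. By (A.1), (A.3) and (A.5), the upper part contributes at most $C\tau(h)$. The lower part has $L^2$ norm at most $\nu^{1/4}$. It contributes at most $C\nu^{1-k/2+1/4}=o(1)$.

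(b) Split $\bar P'$ according to whether $\bar L'$ exceeds $H\ge1$. By Lemma A.1(b) and (A.3), we can fix $H$ so that the upper part contributes at most $\varepsilon/2$ to $\|Th\|$. We place that contribution in $u$.

Let $F$ be the density of the lower part convolved with $\mathsf Q_{\delta\nu}$. Then $0\le F\le\min(H,\bar L_+)$.

Next split $h$ at height $M\nu^{k-1}$, with $M\ge1$ to be chosen. Since $(k-1)(2-p)=k-2$, the lower part has squared $L^2$ norm at most $M\nu^{k-2}$. By (A.1) and (A.3), its contribution $v$ satisfies
$$\|v\|_2\le H\sqrt M\,\delta^{-k/2}=:C_1.$$

It remains to treat $\psi=|h|\mathbf 1_{|h|>M\nu^{k-1}}$. For $B\subset[k]$, let $\psi_B$ be obtained by integrating out the coordinates outside $B$. Put
$$z_B=\nu^{1-|B|/k}\|\psi_B\|_p .$$
Then $z_{[k]}\le\tau(h)$. Also $\|\psi_B\|_1\le\zeta/\nu$, where $\zeta=M^{-1/(k-1)}$.

For $0<|B|<k$ we have $\psi_B\le L_d^{(|B|)}+\bar L^{(|B|)}$. The hypothesis and Lemma A.2 therefore give $\|\psi_B\|_{p_{|B|}}\le C$. Interpolation yields
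$$\|\psi_B\|_p\le\|\psi_B\|_1^{1-|B|/k}\,\|\psi_B\|_{p_{|B|}}^{|B|/k}.$$
Hence $z_B\le C\zeta^{1/k}$ for every $B\ne[k]$, including $B=\emptyset$.

Expand $\Delta_{[k]}$. In absolute value, the remaining contribution is at most $s^{k-1}\sum_{A\subset[k]}U_A$, where
$$U_A(N)=\nu^{1-|A|}\sum_{y}\psi_A(y)\,F(N-y).$$
Here $y$ runs over the choices of one element from each multiset $N_a$, $a\in A$. By the Mecke formula,
$$\|U_A\|^p=\nu\sum_y\mu_d^{\otimes A}(y)\,\psi_A(y)\,\mathbb E\big[F(N)\,U_A(N+y)^{p-1}\big].$$

In $U_A(N+y)$, group the terms by the set $B$ of coordinates in which the added element is chosen. The term $B=A$ equals $\nu^{1-|A|}\psi_A(y)F(N)$. A group with $B\subsetneq A$ has mean at most $H\nu^{1-|B|}\psi_B(y_B)$. The function $x^{p-1}$ is subadditive and concave, so
$$\|U_A\|^p\le z_A^p\|F\|^p+H^p\sum_{B\subsetneq A}z_B^p .$$

The remaining contribution therefore has norm at most $s^{k-1}\|\bar L_+\|\,\tau(h)+CH\zeta^{1/k}$. Choose $M$ so that the last term is at most $\varepsilon/2$. Finally, (A.5) and $s\le\sqrt\alpha$ give
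$$\lim s^{k-1}\|\bar L_+\|\le\alpha^{(k-2)/4}\le\alpha^{1/4}<\tfrac45.\qquad∎$$

### A.4. Uniformity in the depth

We prove by induction on $k\le m$ that
$$\lim_{d_0\to\infty}\ \limsup_{\lambda\to\infty}\ \sup_{d\ge d_0}\|L_d^{(k)}-L_{d_0}^{(k)}\|=0.\tag{A.7}$$
For $k=2$, the squared norm equals $\Phi_d(s^2)-\Phi_{d_0}(s^2)$. So (A.7) follows from $\Phi(s^2)<\infty$.

Let $k\ge3$, assume (A.7) for smaller values, and fix a small $\varepsilon>0$. By this hypothesis, Lemma A.2 and (A.6), we can choose $d_0$ and a frame such that, for large $\lambda$,
$$\sup_{d\ge d_0}\|h_d^{(j)}\|\le\varepsilon\quad(j<k),\qquad\|h_{d_0}^{(k)}\|\le\varepsilon,\qquad\|\bar L_+-\bar L^{(k)}\|\le C\varepsilon.$$
Put $e_d=\|h_d^{(k)}\|$ and $\tau_d=\tau(h_d^{(k)})$. By (A.3), the terms of $R_1$ with $A\ne[k]$ have total norm at most $C\varepsilon$. As long as $e_d$ is below a small constant, (A.6) therefore gives
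$$\|h_{d+1}^{(k)}-Th_d^{(k)}\|\le C(\varepsilon+e_d^2).$$

The set $\{|h_{d+1}^{(k)}|>\sqrt\nu\}$ has probability at most $2/\sqrt\nu$. Since $p<2$, Hölder's inequality shows that the function $v$ of Lemma A.3 has $L^p$ norm $o(1)$ on this set. Hence, for some $C_2\ge1$ depending only on $m$ and $s$,
$$e_{d+1}\le C_2(\tau_d+\varepsilon+e_d^2),\qquad\tau_{d+1}\le\tfrac45\tau_d+C_2(\varepsilon+e_d^2).$$
These inequalities hold for all $\lambda$ above a threshold that does not depend on $d$.

Let $C_3=C_2(10C_2+2)$. Take $\varepsilon$ so small that $C_3^2\varepsilon\le1$ and $C_3\varepsilon$ is below the small constant above. Induction on $d\ge d_0$ gives
$$\tau_d\le10C_2\varepsilon,\qquad e_d\le C_3\varepsilon.$$
Any two of the functions $L_d^{(k)}$, $d\ge d_0$, are thus within $2C_3\varepsilon$ of each other. Since $\varepsilon$ is arbitrary, (A.7) holds for $k$.

Take $k=m$ in (A.7). With Lemma A.2, this bounds $\|L_d^{(m)}\|$ by $\alpha^{-m/4}+1$ for some $d_0$, all $d\ge d_0$ and all large $\lambda$. The martingale property extends the bound to $d<d_0$. ∎

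## References

1. T. Ameen and B. Hajek. Aligning multiple inhomogeneous random graphs: fundamental limits of exact recovery. arXiv:2405.12293.
2. T. Ameen and B. Hajek. Converse bounds for multiple graph alignment and correlation detection based on last matching. arXiv:2608.14450.
3. B. Barak, C.-N. Chou, Z. Lei, T. Schramm and Y. Sheng. (Nearly) efficient algorithms for the graph matching problem on correlated random graphs. *NeurIPS*, 2019.
4. G. Chen, J. Ding, S. Gong and Z. Li. Detecting correlation efficiently in stochastic block models: breaking Otter's threshold in the entire supercritical regime. arXiv:2503.06464.
5. J. Cheng, Z. Wang and L. Ying. Near-quadratic error-free graph matching above Otter's threshold via approximate local tree correlation testing. arXiv:2611.02281.
6. J. Ding, H. Du and Z. Li. Low-degree hardness of detection for correlated Erdős–Rényi graphs. arXiv:2311.15931.
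7. J. Ding and Z. Li. A polynomial-time iterative algorithm for random graph matching with non-vanishing correlation. arXiv:2306.00266.
8. B. Even and L. Ganassali. Statistical-computational gap in multiple Gaussian graph alignment. arXiv:2512.00610.
9. L. Ganassali, M. Lelarge and L. Massoulié. Correlation detection in trees for planted graph alignment. arXiv:2107.07623.
10. L. Ganassali, L. Massoulié and G. Semerjian. Statistical limits of correlation detection in trees. arXiv:2209.13723.
11. E. Giné, R. Latała and J. Zinn. Exponential and moment inequalities for U-statistics. In *High Dimensional Probability II*, 2000.
12. G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.
13. Z. Li. Computational lower bounds for correlated random graphs via algorithmic contiguity. arXiv:2502.09832.
14. J. Maier and L. Massoulié. Asymmetric graph alignment and the phase transition for asymmetric tree correlation testing. arXiv:2504.02299.
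15. C. Mao, Y. Wu, J. Xu and S. H. Yu. Random graph matching at Otter's threshold via counting chandeliers. *STOC*, 2023. arXiv:2209.12313.
16. E. Mossel and J. Xu. Seeded graph matching via large neighborhood statistics. *Random Structures & Algorithms*, 2020.
17. R. Otter. The number of trees. *Annals of Mathematics* 49 (1948), 583–599.
18. P. Pedarsani and M. Grossglauser. On the privacy of anonymized networks. *KDD*, 2011.
19. L. Vassaux and L. Massoulié. The feasibility of multi-graph alignment: a Bayesian approach. arXiv:2502.17142.
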